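\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\LW}{\mathrm{CH}_0^{\mathrm{LW}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\divisor}{div}

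\begin{document}

\title{Intersection products on singular varieties are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a singular complex projective surface on which no algorithm can decide whether the intersection product of two Cartier divisors vanishes in the Levine--Weibel Chow group, or equivalently in $K_0$. As an application to smooth varieties, we show that no algorithm can decide whether a cycle on a smooth complete intersection in a toric variety is rationally equivalent to one that avoids a given surface. We also show that stable freeness of projective modules is undecidable over a fixed normal affine variety with an isolated singularity. The proofs encode a system of linear partial differential equations in a curve singularity.
\end{abstract}

\maketitle

\section{Introduction}
Intersection products and Segre classes are elements of Chow groups, but the algorithms that compute them return lists of integers. The methods of \cite{Alu03,EJP13} give the pushforward of a Segre class to projective space. Harris and Helmer \cite{HH20} obtain the pushforwards of Segre classes and intersection products to an ambient toric variety, by counting solutions of polynomial systems. They remark in \cite[\S4]{HH20} that there is no hope of computing the product itself in general, because the Chow ring of an arbitrary variety is not known in advance.

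We prove that on singular varieties the obstacle cannot be removed: there is no algorithm that tests whether an intersection product is zero. We then deduce that a basic question about cycles on smooth varieties is undecidable, even when the Chow ring is completely known.

For singular $X$ the groups $A_*(X)$ have no product. Products are taken in the Grothendieck ring $K_0(X)$ of vector bundles, or in the Chow cohomology ring of \cite{Ful75}. On a complex surface $Z$, products of Cartier divisors and top Chern and Segre classes of bundles lie in the Levine--Weibel group $\LW(Z)$ of zero-cycles on the smooth locus \cite{LW85}. This group embeds in $K_0(Z)$, and it is the usual Chow group when $Z$ is smooth.

Fix a recursively enumerable set $\Sigma\subset\NN$ that is not recursive. Our varieties are defined over $k_0=\QQ(t_0,\dots,t_n)$, where $n$ depends only on $\Sigma$. We regard $k_0$ as a subfield of $\CC$.

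\begin{theorem}\label{thm:surface}
There are a projective surface $Z$ over $k_0$, a Cartier divisor $D$ on $Z$, and a computable sequence of Cartier divisors $D_e$ on $Z$ with the following properties. The surface $Z$ is a product of two rational curves. Each $D_e$ meets $D$ in finitely many smooth points of $Z$. The class
\[
D_e\cdot D\in\LW(Z_\CC)\subset K_0(Z_\CC)
\]
is zero if $e\in\Sigma$, and has infinite order otherwise.
\end{theorem}

Thus rational equivalence of zero-cycles, in the sense of Levine and Weibel, is undecidable on one fixed surface. So is the vanishing of the top Segre class of a rank two bundle (Corollary \ref{cor:segre}). For quasi-projective varieties the word problem in $K_0$ is undecidable already over $\QQ$ (Corollary \ref{cor:Q}).

The next result concerns ordinary rational equivalence on smooth varieties, in the setting of \cite[Theorem 4.2]{HH20}. If a cycle can be moved off a subvariety, then their intersection product is zero. No computable condition can be added to this one to obtain a criterion.

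\begin{theorem}\label{thm:moving}
From $e\in\NN$ one can compute, over $k_0$, a smooth complete intersection $Y_e$ in a smooth projective toric variety, an embedding $Z\subset Y_e$, and a cycle $\gamma_e$ of codimension two on $Y_e$, such that the following hold over $\CC$.
\begin{enumerate}
\item $Y_e$ is a projective bundle over a product of four projective spaces, and $\gamma_e\cdot Z=0$ in $A_0(Z)$.
\item If $e\in\Sigma$, then $\gamma_e$ is rationally equivalent to a cycle disjoint from $Z$.
\item If $e\notin\Sigma$, then no nonzero multiple of $\gamma_e$ is rationally equivalent to such a cycle.
\end{enumerate}
\end{theorem}

The surface $Z$ is not normal. Our third result shows that undecidability persists for normal varieties with isolated singularities.

\begin{theorem}\label{thm:normal}
There are a normal affine variety $\Spec R$ over $k_0$, smooth outside one point, and a finitely generated projective module $P$ over the polynomial ring $R[p]$ with the following property. For every field $k\supset k_0$, the module over $R\otimes_{k_0}k$ obtained from $P$ by setting $p=t_0^e$ is stably free if and only if $e\in\Sigma$.
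\end{theorem}

Earlier work on deciding questions about cycles has mostly sought algorithms for smooth projective varieties. Simpson \cite{Sim08} decides whether a homology class is algebraic, assuming the Hodge conjecture. Poonen, Testa and van Luijk \cite{PTvL15} compute N\'eron--Severi groups, assuming the Tate conjecture. Undecidable problems in algebraic geometry are surveyed in \cite{Poo14}, and \cite{BHK26} is a recent example.

Several ideas used here are old. Euler operators were used to turn Diophantine equations into linear differential equations by Adler \cite{Adl69} and by Denef and Lipshitz \cite{DL84}; see Paramonov \cite{Par13} for rational solutions. Differentials of the ground field appear in the $K$-theory of singular varieties in the work of Krusemeyer \cite{Kru73} and Srinivas \cite{Sri82}. Our treatment of thickenings of an exceptional fiber follows Krishna and Srinivas \cite{KS02}. The main new ingredient is a curve singularity whose $K_2$ realizes a prescribed linear differential operator.

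Two limits of these results should be noted. They do not settle whether vanishing in Fulton's homology groups $A_*(X)$ is decidable, and in particular whether rational equivalence of two given cycles on a smooth variety is. They also say nothing about projective varieties over number fields.

\subsection{Examples}
Two small computations contain the mechanism of the proof.

\begin{example}[Integer points as solutions of a linear equation]
Let $\theta_i=t_i\,\partial/\partial t_i$. The operator $\theta_1^2-2\theta_2^2-c$ multiplies $t_1^{q_1}t_2^{q_2}$ by $q_1^2-2q_2^2-c$. For $c=1$ it kills $t_1^3t_2^2$. For $c=3$ it kills no nonzero rational function, as one sees by expanding in Laurent series, because $q_1^2-2q_2^2=3$ has no integer solution.
\end{example}

\begin{example}[A plane curve that differentiates]\label{ex:branches}
Let $f\in\CC$, and consider $f\,(x\,dy-y\,dx)$ as a differential form over $\QQ$, so that $df$ need not vanish. On the line $(x,y)=(\eta,t\eta)$ the form becomes $\eta^2f\,dt$. This is zero when the slope $t$ is rational. On the parabola $(\eta,\eta^2)$ it becomes $f\eta^2d\eta$, which equals $-\frac13\eta^3df$ modulo exact forms. A single form thus produces $f\,dt$ on one branch and $df$ on another. Gluing such branches together will impose linear relations between functions and their derivatives.
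\end{example}

Section \ref{sec:background} recalls the results from $K$-theory that we use. Section \ref{sec:singularity} constructs the singularity. Theorems \ref{thm:surface}, \ref{thm:moving} and \ref{thm:normal} are proved in Sections \ref{sec:products}, \ref{sec:moving} and \ref{sec:normal}, respectively.

\section{Background}\label{sec:background}

\subsection{Notations and conventions}
Rings are commutative $\QQ$-algebras, and schemes are quasi-projective over a field of characteristic zero. The symbol $\Omega_R$ denotes K\"ahler differentials over $\QQ$.

We use the nonconnective $K$-theory of Thomason and Trobaugh \cite{TT90}. For our schemes, $K_0$ is the Grothendieck ring of vector bundles. A unit $c$ has a class $\{c\}\in K_1$. For a line bundle $L$ we put $\cl L=[L]-1\in K_0$.

On an integral curve, $\cl L$ is the class of any divisor of $L$ supported in the smooth locus. Two such divisors can be chosen disjoint, so
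\begin{equation}\label{eq:curve}
\cl L\cl{L'}=0\quad\text{on an integral curve.}
\end{equation}

\subsection{Curves and surfaces}\label{subsec:lowdim}
Let $SK_0(V)\subset K_0(V)$ consist of the classes with rank zero and trivial determinant. Let $SK_1(V)$ be the kernel of $K_1(V)\to H^0(V,\OO^*)$. The Zariski descent spectral sequence \cite[Theorem 10.3]{TT90} gives natural isomorphisms
\begin{equation}\label{eq:SK}
SK_1(V)\cong H^1(V,\KK_2)\ \text{ if }\dim V=1,\qquad
SK_0(V)\cong H^2(V,\KK_2)\ \text{ if }\dim V=2.
\end{equation}
Here $V$ need not be reduced. The only differential that could interfere is $H^0(V,\KK_1)\to H^2(V,\KK_2)$, and it vanishes because units lift to $K_1(V)$.

For an integral complex projective surface $Z$, the map $\LW(Z)\to K_0(Z)$ that sends a smooth point to its structure sheaf is injective \cite{Lev85}; see also \cite{BPW96}. We need no other property of $\LW$.

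\subsection{Nilpotent ideals}\label{subsec:nilpotent}
Let $J\subset R$ be a nilpotent ideal. If $R\to R/J$ has a section, put
\[
\Om(R,J)=\ker(\Omega_R\to\Omega_{R/J})/dJ .
\]
By Bloch \cite{Blo75} and Maazen--Stienstra \cite{MS78}, there is then a natural isomorphism
\begin{equation}\label{eq:bloch}
K_2(R)\cong K_2(R/J)\oplus\Om(R,J).
\end{equation}
For $a\in J$ and $c\in R^*$ it sends $\{1+a,c\}$ to $\log(1+a)\,dc/c$.

Without a section, Goodwillie's theorem \cite{Goo86} gives a natural isomorphism $K_2(R,J)\cong HC_1(R,J)$. The latter group is spanned by the classes of $a\otimes r$, with $a\in J$ and $r\in R$, and these satisfy the Leibniz rule. So there is a natural surjection
\begin{equation}\label{eq:goodwillie}
J\otimes_R\Omega_R\longrightarrow\ker\bigl(K_2(R)\to K_2(R/J)\bigr).
\end{equation}

\subsection{Gluing}
Let $\nu\colon\widetilde X\to X$ be a finite unramified morphism. Let $Y\subset X$ be a closed subscheme and put $\widetilde Y=\nu^{-1}(Y)$. Assume that $\mathcal I_Y\to\nu_*\mathcal I_{\widetilde Y}$ is an isomorphism.

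\begin{lemma}\label{lem:gluing}
Suppose that either
\begin{enumerate}
\item[(a)] $Y$ has an affine open neighborhood in $X$ and $i\le1$, or
\item[(b)] $\dim Y\le1$ and $i\le0$.
\end{enumerate}
Then $K_i(X,Y)\to K_i(\widetilde X,\widetilde Y)$ is an isomorphism. Consequently there is an exact sequence
\[
K_{i+1}(\widetilde X)\oplus K_{i+1}(Y)\longrightarrow K_{i+1}(\widetilde Y)\xrightarrow{\ \partial\ }K_i(X).
\]
\end{lemma}
\begin{proof}
For $U\subset X$ open, let $\mathcal F(U)$ be the homotopy fiber of the map from $K(U,U\cap Y)$ to $K(\nu^{-1}U,\nu^{-1}U\cap\widetilde Y)$. This presheaf of spectra satisfies Zariski descent and is trivial off $Y$.

Suppose $U=\Spec A$ and $\nu^{-1}U=\Spec B$, with common ideal $I$. By Bass's excision theorem, $\pi_q\mathcal F(U)=0$ for $q\le0$. By Geller and Weibel \cite{GW83}, $\pi_1\mathcal F(U)\cong I/I^2\otimes_B\Omega_{B/A}$, and this is zero since $\nu$ is unramified.

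In case (a), Mayer--Vietoris gives $\mathcal F(X)\simeq\mathcal F(U)$ for an affine neighborhood $U$ of $Y$. So $\pi_q\mathcal F(X)=0$ for $q\le1$. In case (b), the homotopy sheaves of $\mathcal F$ are supported in dimension at most one. The descent spectral sequence then gives $\pi_q\mathcal F(X)=0$ for $q\le0$. This proves the first claim.

Define $\partial$ as the composite $K_{i+1}(\widetilde Y)\to K_i(\widetilde X,\widetilde Y)\cong K_i(X,Y)\to K_i(X)$. Exactness follows from the long exact sequences of the two pairs.
\end{proof}

The maps $\partial$ commute, up to sign, with multiplication by elements of $K_*(X)$. For a unit $g$ on $\widetilde Y$ one has $\partial\{g\}=\cl L$, where $L$ is the line bundle obtained by patching the trivial bundles on $\widetilde X$ and $Y$ along $g$; see \cite[\S\S2--3]{Mil71}.

\subsection{Contractions}
Let $\varphi\colon Y\to X$ be proper, and an isomorphism outside a closed subscheme $X_1\subset X$. Let $X_j$ be the infinitesimal thickenings of $X_1$, and let $E_j=\varphi^{-1}(X_j)$. By Kerz, Strunk and Tamme \cite[Theorem A]{KST18}, there is a natural long exact sequence of pro-groups
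\begin{equation}\label{eq:KST}
\cdots\to K_i(X)\to K_i(Y)\oplus\{K_i(X_j)\}_j\to\{K_i(E_j)\}_j\to K_{i-1}(X)\to\cdots .
\end{equation}

\section{Differential equations in a curve singularity}\label{sec:singularity}

\subsection{An undecidable linear system}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat93}, there is a polynomial $F\in\ZZ[q_0,\dots,q_n]$ such that $e\in\Sigma$ if and only if $F(e,q_1,\dots,q_n)$ has a zero in $\NN^n$. After replacing each of $q_1,\dots,q_n$ by a sum of four squares, we may assume that this is also equivalent to having a zero in $\ZZ^n$. Put
\[
\partial_j=\frac{\partial}{\partial t_j},\qquad\theta_j=t_j\partial_j,\qquad
\Delta=\prod_{i=1}^n(t_i-1),\qquad
R_0=\QQ\Bigl[t_0,\dots,t_n,\frac1{t_0\cdots t_n\Delta}\Bigr].
\]
Consider the following system in the unknowns $u,v_1,\dots,v_n$:
\begin{equation}\label{eq:pde}
F(\theta_0,\dots,\theta_n)\,u=0,\qquad u-\Delta\sum_{i=1}^n\partial_iv_i=t_0^e .
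\end{equation}

\begin{lemma}\label{lem:pde}
If $e\in\Sigma$, then \eqref{eq:pde} has a solution in $R_0$. If it has a solution in $k_0$, then $e\in\Sigma$.
\end{lemma}
\begin{proof}
Suppose $F(e,q)=0$ with $q\in\NN^n$. Take $u=t_0^et_1^{q_1}\cdots t_n^{q_n}$, which satisfies the first equation. Write $u-t_0^e=\sum_i(t_i-1)w_i$ with polynomials $w_i$. Each $(t_i-1)w_i/\Delta$ is a polynomial in $t_i$, so it equals $\partial_iv_i$ for some $v_i\in R_0$.

Conversely, take a solution in $k_0$. Expand it in $\QQ(t_1,\dots,t_n)((t_0))$, and let $u'$ and $v_i'$ be the coefficients of $t_0^e$. Then
\[
F(e,\theta_1,\dots,\theta_n)\,u'=0,\qquad (u'-1)/\Delta=\sum_i\partial_iv_i' .
\]
Expand $\sum_i\partial_iv_i'$ as an iterated Laurent series in $t_1-1,\dots,t_n-1$. The coefficient of the monomial $1/\Delta$ is zero, and therefore $u'\ne0$. Now expand $u'$ as an iterated Laurent series in $t_1,\dots,t_n$. The operator $F(e,\theta)$ multiplies the coefficient of $t^q$ by $F(e,q)$. Any exponent $q\in\ZZ^n$ that occurs in $u'$ thus satisfies $F(e,q)=0$.
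\end{proof}

\begin{convention}
In the rest of this section and in Section \ref{sec:products}, $k$ denotes either $R_0$ or a field containing $k_0$.
\end{convention}

We rewrite \eqref{eq:pde} as a system of equations in $\Omega_k$. Write $F=\sum_\beta F_\beta q^\beta$, and let $\epsilon_j$ be the $j$th unit multi-index. Introduce unknowns $u_\beta$ for $|\beta|\le\deg F$, and $v_i,v_{ij}$ for $1\le i\le n$ and $0\le j\le n$. The equations are
\begin{equation}\label{eq:system}
\begin{aligned}
du_\beta-\sum_ju_{\beta+\epsilon_j}\frac{dt_j}{t_j}&=0\quad(|\beta|<\deg F),&
\qquad\sum_\beta F_\beta u_\beta\,dt_0&=0,\\
dv_i-\sum_jv_{ij}\,dt_j&=0\quad(1\le i\le n),&
\qquad\Bigl(u_0-\Delta\sum_iv_{ii}\Bigr)\frac{dt_0}{t_0}&=t_0^e\,\frac{dt_0}{t_0}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:system}
The system \eqref{eq:system} has a solution in $k$ if and only if $e\in\Sigma$.
\end{lemma}
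\begin{proof}
A solution of \eqref{eq:pde} in $R_0$ gives one of \eqref{eq:system}, with $u_\beta=\theta^\beta u$ and $v_{ij}=\partial_jv_i$.

For the converse we may assume that $k$ is a field. A solution lies in a finite extension $k'$ of a purely transcendental extension $k_0(s_1,\dots,s_l)$. Extend each $\partial_j$ to $k'$ with $\partial_js_i=0$, and then to $k$. Contracting \eqref{eq:system} with these derivations shows that $u_0,v_1,\dots,v_n$ solve \eqref{eq:pde} in $k'$.

The normalized trace $k'\to k_0(s_1,\dots,s_l)$ is $k_0$-linear and commutes with the $\partial_j$, so it carries this solution to another one. Specializing the $s_i$ to general rational numbers gives a solution in $k_0$. Now apply Lemma \ref{lem:pde}.
\end{proof}

Rename the unknowns $f_1,\dots,f_m$. Let $S$ be the free $k$-module with basis $s_{i*},s_{i0},\dots,s_{in}$, for $1\le i\le m$. For $f\in k^m$ put
\[
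\jmath(f)=\sum_i\Bigl(s_{i*}\otimes df_i+\sum_js_{ij}\otimes f_i\,dt_j\Bigr)\in S\otimes_k\Omega_k .
\]
Each left side in \eqref{eq:system} is an $R_0$-linear combination of the symbols $df_i$ and $f_i\,dt_j$. So the left sides are the components of $(\Lambda\otimes1)\jmath(f)$, for a linear map $\Lambda\colon S\to k^{m'}$ defined over $R_0$ and independent of $e$. Let $W=\ker\Lambda$.

The symbol $v_{11}\,dt_0$ occurs only in the last equation, and its coefficient is a unit of $R_0$. Hence there is $\sigma\in S$, defined over $R_0$, with $\Lambda\sigma=(0,\dots,0,1)$. Since $\Omega_k$ is a free $k$-module, \eqref{eq:system} is equivalent to
\begin{equation}\label{eq:compact}
t_0^e\sigma\otimes\frac{dt_0}{t_0}-\jmath(f)\in W\otimes_k\Omega_k .
\end{equation}

\subsection{The branches}
Let $B_0$ be a product of rings $k[\eta]/(\eta^{N})$, one for each column of the table below, where $j$ runs over $0,\dots,n$. The table defines a homomorphism $k[x,y]\to B_0$.
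\[
\begin{array}{c|ccc|c|c}
(x,y)&(\eta,0)&(0,\eta)&(\eta,\eta)&(\eta,t_j\eta)&(\eta,\eta^2)\\ \hline
N&4&3&3&3&4
\end{array}
\]
We call the factors \emph{branches}, and the first three the \emph{test branches}. Let $s_j\in B_0$ be $\eta^2$ on the branch $(\eta,t_j\eta)$ and zero on the others. Let $s_*$ be $-\eta^3/3$ on the last branch and zero on the others.

In $\Omega_{k[\eta]/(\eta^N)}$ we have $\eta^{N-1}d\eta=0$. For $c\in k$ and $0<r<N$, the form $c\,\eta^{r-1}d\eta$ is congruent to $-\eta^r\,dc/r$ modulo exact forms. These congruences eliminate $d\eta$ in a unique way. So, if $\mathfrak n_0$ is the nilradical of $B_0$, then
\[
\Om(B_0,\mathfrak n_0)=\mathfrak n_0\otimes_k\Omega_k .
\]

\begin{lemma}\label{lem:branches}
Consider the image of $\ker(\Omega_{k[x,y]}\to\Omega_k)$ in $\mathfrak n_0\otimes\Omega_k$, where the map to $\Omega_k$ is restriction to the origin. The elements of this image that vanish on the test branches are exactly
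\[
s_*\otimes df+\sum_js_j\otimes f\,dt_j,\qquad f\in k.
\]
\end{lemma}
\begin{proof}
Let $P,Q\in k[x,y]$ be homogeneous of degree $r-1$, and put $G=(xP+yQ)/r$. Euler's identity gives $x(P-G_x)+y(Q-G_y)=0$. Hence $(P-G_x)\,dx+(Q-G_y)\,dy$ is a multiple of $x\,dy-y\,dx$. Modulo exact forms, every form in the kernel can therefore be written as
\[
\alpha=\sum_{a+b\ge1}x^ay^b\,\omega_{ab}+h(x,y)\,(x\,dy-y\,dx),\qquad\omega_{ab}\in\Omega_k .
\]
Put $f=h(0,0)$. By the computation in Example \ref{ex:branches}, the second term maps to $s_*\otimes df+\sum_js_j\otimes f\,dt_j$. The higher terms of $h$ contribute nothing, because of the truncations.

It remains to show that if the first term vanishes on the test branches, then it vanishes on all branches. The first test branch gives $\omega_{10}=\omega_{20}=\omega_{30}=0$. The second gives $\omega_{01}=\omega_{02}=0$, and the third then gives $\omega_{11}=0$. Only terms with $a+b\le2$ survive on the branch $(\eta,t_j\eta)$, and only terms with $a+2b\le3$ survive on the last branch. All of these are among the six that vanish.
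\end{proof}

\subsection{The singularity}
Let $B=B_0^m$, with nilradical $\mathfrak n$. We embed $S$ in $\mathfrak n$ by sending $s_{i*}$ and $s_{ij}$ to the elements $s_*$ and $s_j$ of the $i$th factor. Then $\mathfrak nS=0$. Let $\mathfrak m_i$ be the image of the ideal $(x,y)$ in the $i$th factor, and define
\[
\mathfrak m=\mathfrak m_1+\dots+\mathfrak m_m+W,\qquad A=k\oplus\mathfrak m\subset B .
\]
This is a subring of $B$. It does not depend on $e$, and it is obtained by base change from the case $k=R_0$.

\begin{proposition}\label{prop:K2}
If $e\in\Sigma$, then the symbol $\{1+t_0^e\sigma,t_0\}$ lies in the image of $K_2(A)\to K_2(B)$. If $e\notin\Sigma$, then no nonzero multiple of it does.
\end{proposition}
\begin{proof}
Under \eqref{eq:bloch} the symbol is $t_0^e\sigma\otimes dt_0/t_0\in\mathfrak n\otimes\Omega_k$. Let $U$ be the image of $\Om(A,\mathfrak m)$ in $\mathfrak n\otimes\Omega_k$. Since $U$ is a $\QQ$-subspace, it suffices to show that the symbol lies in $U$ exactly when $e\in\Sigma$.

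The group $\Om(A,\mathfrak m)$ is generated by the forms $a\,dc$ and $a\,da'$, with $a,a'\in\mathfrak m$ and $c\in k$. In $\Omega_B$ we have $a\,da'=0$ when $a$ and $a'$ lie in different $\mathfrak m_i$. The same holds when $a\in W$, because $a$ is then a multiple of $\eta^{N-1}$ on each branch. It also holds when $a'\in W$, because $a\,da'=d(aa')-a'\,da$. Therefore $U$ is the sum of $W\otimes\Omega_k$ and the images of $m$ copies of $\ker(\Omega_{k[x,y]}\to\Omega_k)$, one in each factor.

Elements of $S\otimes\Omega_k$ vanish on all test branches. By Lemma \ref{lem:branches},
\[
U\cap(S\otimes\Omega_k)=\jmath(k^m)+W\otimes\Omega_k .
\]
The result follows from \eqref{eq:compact} and Lemma \ref{lem:system}.
\end{proof}

\section{Intersection products}\label{sec:products}
Choose distinct integers $a_b$, one for each branch $b$ of $B$, and let $N_b$ be the length of that branch. Put $\mathfrak c=\prod_b(s-a_b)^{N_b}$. We identify $B$ with $k[s]/(\mathfrak c)$ by taking $\eta=s-a_b$ on the branch $b$. Let $C$ be the curve obtained from $\PP^1_k$ by replacing the chart $\Spec k[s]$ with the spectrum of
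\[
\{g\in k[s]: g\bmod\mathfrak c\in A\}.
\]
It is projective, since the point at infinity is an ample divisor. The map $\PP^1\to C$ is finite. It is unramified, because on every branch $\eta$ is the image of an element of $A$. So Lemma \ref{lem:gluing}(a) applies with $Y=\Spec A$ and $\widetilde Y=\Spec B$.

Let $L_e$ be the line bundle on $C$ patched along the unit $1+t_0^e\sigma$ of $B$, and put
\[
\tau_e=\cl{L_e}\cdot\{t_0\}\in K_1(C).
\]

\begin{proposition}\label{prop:K1}
If $e\in\Sigma$, then $\tau_e=0$. If $e\notin\Sigma$, then $\tau_e$ has infinite order.
\end{proposition}
\begin{proof}
We have $\tau_e=\pm\partial\{1+t_0^e\sigma,t_0\}$. The kernel of $\partial$ on $K_2(B)$ is the sum of the images of $K_2(A)$ and $K_2(\PP^1)$. The map from $K_2(\PP^1)$ factors through $K_2(k[s])=K_2(k)$, so its image lies in that of $K_2(A)$. Now apply Proposition \ref{prop:K2}.
\end{proof}

Let $N$ be the nodal cubic obtained from $\PP^1_k$ by identifying the points $0$ and $1$. Let $M$ be the line bundle on $N$ patched along the unit $(t_0,1)$ of $k\times k$. Define
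\[
Z=C\times_kN,\qquad z_e=\cl{L_e}\cl M\in K_0(Z),
\]
where we omit the pullbacks from the notation.

\begin{theorem}\label{thm:K0}
If $e\in\Sigma$, then $z_e=0$. If $e\notin\Sigma$, then $z_e$ has infinite order.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:gluing}(a) to $N$. Let $\kappa\in K_{-1}(N)$ be the boundary of $(1,0)\in K_0(k\times k)$. Then $\cl M=\pm\{t_0\}\cdot\kappa$, so $z_e=\pm\tau_e\cdot\kappa$. This proves the first claim.

For the second claim we may assume that $k$ is a field. Apply Lemma \ref{lem:gluing}(b) to $C\times\PP^1\to Z$, with $Y$ the product of $C$ and the node. Then $\widetilde Y$ consists of two copies of $C$, and we get an exact sequence
\[
K_1(C\times\PP^1)\oplus K_1(C)\longrightarrow K_1(C)\oplus K_1(C)\xrightarrow{\ \partial\ }K_0(Z).
\]
By the projective bundle theorem, restriction from $C\times\PP^1$ to the fibers over $0$ and $1$ gives the same map on $K_1$. Hence $\ker\partial$ is the diagonal, and $a\mapsto\partial(a,0)$ is injective. This map is $K_0(C)$-linear and sends $\{t_0\}$ to $\cl M$, so it sends $\tau_e$ to $z_e$. The claim follows from Proposition \ref{prop:K1}.
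\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Let $g_e\in k_0[s]$ be the polynomial of degree less than $\deg\mathfrak c$ that reduces to $1+t_0^e\sigma$. It is computable from $e$. Its divisor on $\PP^1$ avoids $\Spec B$, so it is a divisor in the smooth locus of $C$. The associated line bundle is $L_e^{\pm1}$. In the same way, the divisor of $t_0+(1-t_0)s$ lies in the smooth locus of $N$ and defines $M^{\pm1}$.

Let $D_e$ and $D$ be the pullbacks of these divisors to $Z$. The zero-cycle $D_e\cdot D$ is supported in the smooth locus, and its class in $K_0(Z_\CC)$ is $\pm z_e$. The result follows from Theorem \ref{thm:K0} with $k=\CC$, and from \S\ref{subsec:lowdim}.
\end{proof}

\begin{corollary}\label{cor:segre}
No algorithm decides, given a vector bundle $E$ of rank two on $Z$ defined over $k_0$, whether the Segre class $s_2(E)$ vanishes in $\LW(Z_\CC)$.
\end{corollary}
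\begin{proof}
For $E=\OO(D_e)\oplus\OO(D)$ we have $s_2(E)=D_e^2+D_e\cdot D+D^2$. The two squares vanish by \eqref{eq:curve}.
\end{proof}

\begin{corollary}\label{cor:Q}
There is a quasi-projective variety over $\QQ$ on which no algorithm decides whether two vector bundles of rank two have the same class in $K_0$.
\end{corollary}
\begin{proof}
Take $k=R_0$, so that $Z$ is a quasi-projective variety over $\QQ$. By Theorem \ref{thm:K0}, the bundles $L_e\oplus M$ and $\OO\oplus(L_e\otimes M)$ have the same class exactly when $e\in\Sigma$.
\end{proof}

\section{Moving cycles on smooth varieties}\label{sec:moving}
From now on $k$ is a field containing $k_0$. To move a cycle off $Z$, we must pass from vanishing on $Z$ to vanishing on a Zariski neighborhood of $Z$. We achieve this by embedding $Z$ so that it can be contracted to a point, and so that its thickenings add nothing to $SK_0$.

\subsection{A contractible embedding}\label{subsec:embedding}
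Let $Q$ be a product of projective spaces, and write $\OO(1)=\OO(1,\dots,1)$. Let $V\subsetneq Q$ be a geometrically integral subvariety of dimension $\delta\in\{1,2\}$. We make three choices:
\begin{itemize}
\item sections $g=(g_1,\dots,g_r)$ of some $\OO(d)$, $d\ge1$, that generate the ideal sheaf of $V$;
\item an integer $c\ge1$ with $H^\delta(V,\OO(j))=0$ for all $j\ge c-2$;
\item a surjection $\ell\colon\OO(-c)^{l}\to\OO(d)^r$ with $l\ge r+2$.
\end{itemize}
Let $T$ be the bundle of lines in $\OO\oplus\OO(-c)^l$ over $Q$, with fiber coordinates $(w:v)$. It is a smooth projective toric variety. Define
\[
Y=\{wg=\ell(v)\}\subset T .
\]
The map $(w,v)\mapsto wg-\ell(v)$ is a surjection of vector bundles, and $Y$ is the bundle of lines in its kernel. So $Y$ is a smooth complete intersection in $T$, and a projective bundle over $Q$ with fibers of dimension at least two.

The scheme $Y\cap\{v=0\}$ is a copy of $V$. Let $\mathcal I$ be its ideal sheaf in $Y$. On the open set $w\ne0$, the sections $v_i/w$ define a surjection
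\begin{equation}\label{eq:conormal}
\OO(c)^l\longrightarrow\mathcal I .
\end{equation}

The linear system $|\OO_T(1)|$ maps $T$ onto a cone over $Q\times\PP^{l-1}$. It contracts $\{v=0\}$ to the vertex and is an isomorphism elsewhere. Let
\[
\varphi\colon Y\to X
\]
be the Stein factorization of its restriction to $Y$. Then $X$ is normal and projective. The map $\varphi$ contracts $V$ to a $k$-point $x$ and induces an isomorphism $Y\setminus V\cong X\setminus\{x\}$.

Let $V_j\subset Y$ be the subscheme defined by $\mathcal I^j$. These schemes are cofinal with the thickened fibers of $\varphi$ over $x$, so we may use them in \eqref{eq:KST}.

\begin{lemma}\label{lem:thick}
Let $j\ge1$. If $\delta=2$, then $SK_0(V_j)\to SK_0(V)$ is an isomorphism. If $\delta=1$, then $SK_1(V_j)\to SK_1(V)$ is an isomorphism.
\end{lemma}
\begin{proof}
The map $\KK_{2,V_j}\to\KK_{2,V}$ is surjective, since the stalks are generated by symbols. By \eqref{eq:SK}, it suffices to show that $H^\delta$ of its kernel is zero. The functor $H^\delta(V,-)$ is right exact on sheaves of abelian groups, and it commutes with direct sums.

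By \eqref{eq:goodwillie}, the kernel is a quotient of $(\mathcal I/\mathcal I^j)\otimes\Omega_T$. By \eqref{eq:conormal}, each $\mathcal I^i/\mathcal I^{i+1}$ is a quotient of a sum of copies of $\OO_V(ic)$. The sheaf $\Omega_T|_V$ has a filtration with graded pieces
\[
\OO_V\otimes_k\Omega_k,\qquad\Omega_{Q/k}|_V,\qquad\OO_V(c)^l,
\]
and each of these is a quotient of a sum of copies of $\OO_V(-2)$. The required vanishing now follows from $H^\delta(V,\OO(ic-2))=0$ for $i\ge1$.
\end{proof}

\begin{proposition}\label{prop:neighborhood}
Suppose $\delta=2$. Let $a\in K_0(Y)$ have rank zero and trivial determinant. If $a|_V=0$, then $a$ vanishes on a Zariski neighborhood of $V$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:thick}, $a$ vanishes on every $V_j$. By \eqref{eq:KST}, $a=\varphi^*b$ for some $b\in K_0(X)$, which has rank zero. Vector bundles are locally trivial, so $b$ vanishes on a neighborhood $U$ of $x$. Then $a$ vanishes on $\varphi^{-1}(U)$.
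\end{proof}

\subsection{Proof of Theorem \ref{thm:moving}}
Fix a line bundle $\mathcal A$ on $C$ of degree so large that $\mathcal A\otimes L$ is very ample for every $L$ of degree zero. Fix a line bundle $\mathcal B$ of degree three on $N$. The complete linear systems of
\[
\mathcal A,\qquad\mathcal A\otimes L_e,\qquad\mathcal B,\qquad\mathcal B\otimes M
\]
embed $Z$ in a product $Q$ of four projective spaces, each of dimension at least two. Line bundles of positive degree on $N$ have no $H^1$. By the K\"unneth formula, $H^2(Z,\OO(j))=0$ for $j\ge1$.

Let $Y_e=Y$ be the variety of \S\ref{subsec:embedding} for $V=Z$ and $c=3$. Its equations can be computed from $e$ by linear algebra and elimination over $k_0$. Let $h_1,\dots,h_4$ be the hyperplane classes of the factors of $Q$, and let $\xi=c_1(\OO_T(1))$. Put
\[
\lambda=h_2-h_1,\qquad\mu=h_4-h_3 .
\]
Then $\OO(\lambda)|_Z=L_e$ and $\OO(\mu)|_Z=M$. Let $\gamma_e$ be the cycle of class $\lambda\mu$ obtained by choosing a coordinate hyperplane in each factor. We now work over $\CC$.

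\emph{Proof of (1).} The product $\gamma_e\cdot Z$ has degree zero. Since $Z$ is the image of $\PP^1\times\PP^1$, we have $A_0(Z)\cong\ZZ$, so the product vanishes.

\emph{Proof of (2).} The class $a=\cl{\OO(\lambda)}\cl{\OO(\mu)}$ has rank zero and trivial determinant, and $c_2(a)=-\lambda\mu$. Its restriction to $Z$ is $z_e$, which is zero when $e\in\Sigma$. By Proposition \ref{prop:neighborhood}, $a$ vanishes on an open set $U\supset Z$. Hence $\lambda\mu$ vanishes in $A_*(U)$. The exact sequence
\[
A_*(Y\setminus U)\to A_*(Y)\to A_*(U)
\]
of \cite[Proposition 1.8]{Ful98} shows that $\gamma_e$ is rationally equivalent to a cycle supported on $Y\setminus U$.

\emph{Proof of (3).} Suppose that $q\gamma_e$ is rationally equivalent to $\sum_in_i[W_i]$, where the $W_i$ are subvarieties disjoint from $Z$. Put $a=\sum_in_i[\OO_{W_i}]\in K_0(Y)$. Then $a|_Z=0$, and
\[
\ch(a)=q\lambda\mu+(\text{terms of codimension at least three}).
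\]
By the projective bundle theorem, $a$ is a polynomial with integer coefficients in the five classes
\[
\cl{\OO(h_1)},\quad\cl{\OO(\lambda)},\quad\cl{\OO(h_3)},\quad\cl{\OO(\mu)},\quad\cl{\OO(\xi)} .
\]
The factors of $Q$ and the fibers of $Y\to Q$ have dimension at least two. So the monomials of degree at most two in $h_1,\lambda,h_3,\mu,\xi$ are linearly independent in $A^*(Y)_\QQ$. Comparing Chern characters, we see that the polynomial is $q\cl{\OO(\lambda)}\cl{\OO(\mu)}$ plus terms of degree at least three.

On $Z$, the first two classes are pulled back from $C$, the next two are pulled back from $N$, and the last is zero. By \eqref{eq:curve}, every monomial of degree at least three vanishes on $Z$. Therefore $0=a|_Z=qz_e$. If $e\notin\Sigma$, then Theorem \ref{thm:K0} forces $q=0$. \qed

\section{Projective modules on a normal variety}\label{sec:normal}
We prove Theorem \ref{thm:normal} by contracting the curve $C$. Embed $C$ in a projective space $Q$ over $k_0$, and apply \S\ref{subsec:embedding} with $V=C$. Let $Y^\circ\subset Y$ be the open set $w\ne0$. It is a torsor over $Q$ under the vector bundle $\ker\ell$.

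The divisor $w=0$ is the pullback of an ample divisor on $X$. So $X^\circ=\varphi(Y^\circ)$ is affine, and we write $X^\circ=\Spec R$. It is normal, and smooth outside $x$.

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Let $\bbA^1=\Spec k_0[p]$, and let $\mathcal L$ be the line bundle on $C\times\bbA^1$ patched along $1+p\sigma$. Its fiber at $p=t_0^e$ is $L_e$. The scheme $C\times\bbA^1$ is covered by two affine open sets, so its quasi-coherent sheaves have no $H^2$. Hence $\mathcal L$ extends to a compatible system of line bundles $\mathcal L_j$ on the thickenings $V_j\times\bbA^1$.

The classes $\cl{\mathcal L_j}\{t_0\}\in K_1(V_j\times\bbA^1)$ form a compatible system. Let $b\in K_0(R[p])$ be its boundary in the sequence \eqref{eq:KST} for $Y^\circ\times\bbA^1\to X^\circ\times\bbA^1$. It has rank zero, so $b=[P]-\operatorname{rank}P$ for a projective module $P$.

Now extend scalars to $k$ and set $p=t_0^e$. The resulting module is stably free exactly when the image $b_e$ of $b$ is zero. By naturality, $b_e$ is the boundary of a compatible system of classes $\tau_{e,j}\in K_1(V_j)$ with $\tau_{e,1}=\tau_e$. These classes are locally zero, so they lie in $SK_1(V_j)$.

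Suppose $e\in\Sigma$. Then $\tau_e=0$, so every $\tau_{e,j}$ vanishes by Lemma \ref{lem:thick}. Hence $b_e=0$.

Conversely, suppose $b_e=0$. By exactness of \eqref{eq:KST}, $\tau_e$ lies in the image of $K_1(Y^\circ)\oplus K_1(k)$. Homotopy invariance gives $K_1(Y^\circ)=K_1(Q)=K_0(Q)\otimes k^*$. Using \eqref{eq:curve}, we get
\[
\tau_e=\{a\}+\cl{\OO_C(1)}\{a'\}\qquad\text{for some }a,a'\in k^* .
\]
Pull this equation back to the normalization $\PP^1$, where $L_e$ becomes trivial. Since $K_1(\PP^1)=k^*\oplus k^*$, we find that $a=1$ and $(a')^{\deg C}=1$. So $\tau_e$ has finite order, and $e\in\Sigma$ by Proposition \ref{prop:K1}.
\end{proof}

The module $P$ is given by one idempotent matrix over $R[p]$, and its specializations are computable. Hence no algorithm decides whether a projective $R$-module, given by an idempotent matrix, is stably free.

\end{document}
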